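\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\cE{{\cal E}}
\newcommand\cF{{\cal F}}
\newcommand\cI{{\cal I}}
\newcommand\cJ{{\cal J}}
\newcommand\cM{{\cal M}}
\newcommand\cN{{\cal N}}
\newcommand\cS{{\cal S}}
\newcommand\cT{{\cal T}}
\newcommand\cX{{\cal X}}
\newcommand\cY{{\cal Y}}
\newcommand\fg{{\mathfrak g}}
\newcommand\ra{\rightarrow}
\newcommand\ssm{\smallsetminus}
\newcommand\ol{\overline}
\newcommand\ve{\varepsilon}
\newcommand\out{\mathrm{Out}}
\newcommand\ad{\mathop{\mathrm{ad}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Monodromy of pointed curves: \\ nilpotent rigidity in every characteristic}
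\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C\ra S$ be a family of smooth $n$-pointed curves of genus $g$, with $2g-2+n>0$, over a connected reduced base locally of finite type over a field. Let $\Pi$ be the pro-$\ell$ fundamental group of a punctured fibre $C_\xi$. Boggi showed that, in characteristic zero and for $S$ irreducible, the family is determined by $C_\xi$ and by the monodromy on the three-step solvable quotient of $\Pi$.

It is shown here that the nilpotent quotient of class $5$ suffices, in every characteristic different from $\ell$ and without irreducibility. In characteristic zero, class $2$ suffices. As bounds valid for all $(g,n)$, both numbers are optimal. The proof combines a Torelli theorem for metric graphs with the Hodge index theorem on the fibre product of two families.
\end{abstract}

\section{Monodromy rigidity and nilpotent quotients}

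Grothendieck \cite{Gr} considered two abelian schemes over a connected reduced base, locally of finite type over a field of characteristic zero. He proved that a homomorphism between their $\ell$-adic Tate modules is algebraic as soon as it is algebraic at one point. Boggi \cite{B} derived from this a rigidity theorem for curves.

Fix a prime $\ell$ and integers $g,n$ with $2g-2+n>0$. Let $C\ra S$ be a smooth $n$-pointed curve of genus $g$ over a connected base on which $\ell$ is invertible. Let $\xi$ be a geometric point of $S$ and $\Pi$ the pro-$\ell$ fundamental group of the punctured fibre over $\xi$.

\begin{theorem}[Boggi]\label{boggi}
Let $S$ be a reduced, irreducible D-M stack, locally of finite type over a field of characteristic zero. The fibre $C_\xi$ and the outer action of $\pi_1(S,\xi)$ on the maximal three-step solvable quotient of $\Pi$ determine $C\ra S$. The metabelian quotient suffices if $n\geq 2$, and the abelian one if $n=0$.
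\end{theorem}

Grothendieck's theorem fails in positive characteristic, and it is suggested in \cite{B} that its consequences for curves most likely fail as well. We show that rigidity holds in every characteristic, and for a quotient which is an $\ell$-adic Lie group. Let $\Pi=\Pi^{[1]}\supset\Pi^{[2]}\supset\cdots$ be the descending central series. We call
$$\pi_1(S,\xi)\ra\out(\Pi/\Pi^{[c+1]})$$
the {\it monodromy of class $c$}.

\begin{theorem}\label{main}
Let $S$ be a connected, reduced D-M stack, locally of finite type over a field $k$ of characteristic different from $\ell$. Put $c=2$ if $k$ has characteristic zero or $g=0$, and $c=5$ otherwise. Let $C_1,C_2$ be smooth $n$-pointed curves of genus $g$ over $S$. Let $\beta:C_{1,\xi}\ra C_{2,\xi}$ be an isomorphism of pointed curves which identifies the two monodromies of class $c$. Then $\beta$ extends uniquely to an isomorphism $C_1\ra C_2$ over $S$.
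\end{theorem}

Groups of class $2$ are metabelian and groups of class $5$ are three-step solvable. So the theorem contains the pointed cases of Theorem~\ref{boggi}, and extends its first assertion to all characteristics. The constants cannot be lowered:

\begin{proposition}\label{sharp}
Theorem~\ref{main} is false with $c=1$ in every characteristic. It is false with $c=4$, for $(g,n)=(1,1)$, in every characteristic $p>0$ and for every $\ell\neq p$.
\end{proposition}

The method also applies to the isotriviality criterion of \cite{B} for curves of compact type. In characteristic $p$, Moret-Bailly's supersingular pencils of genus $2$ violate that criterion. Among unpointed, generically smooth families, only hyperelliptic ones can do so:

\begin{corollary}\label{compact}
Let $C\ra S$ be a stable curve of compact type of genus $g\geq 3$, over an irreducible variety over an algebraically closed field of characteristic different from $\ell$. Suppose that some fibre is smooth and not hyperelliptic. If the monodromy of class $2$ over the locus of smooth fibres is finite, the family is isotrivial.
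\end{corollary}

Let us compare these statements with earlier work. In characteristic $p$, the case of trivial monodromy was treated by Stix \cite{Stix} and by Boggi \cite{B}. The anabelian theorems in characteristic $p$ need no given fibre, but they use all primes different from $p$ and much larger groups. See \cite{T}, \cite{Stix0} and \cite{ST}, and Yamaguchi's recent metabelian theorem \cite{Ya}. In characteristic zero there are Mochizuki's pro-$\ell$ theorem for five-step solvable quotients \cite{Mo} and the Hodge theoretic Torelli theorem of Hain and Pulte \cite{P}. Our characteristic zero statement is close to the latter and has a short proof. The substance of the paper lies in characteristic $p$, where we know of no earlier rigidity theorem for a nilpotent quotient in arbitrary genus.

In Sections~\ref{graphs} and \ref{local} we show that the monodromy of class $5$ determines the metric dual graphs of the degenerate fibres. In Section~\ref{global} we deduce that the fibre product of the two families carries a divisor class with the intersection numbers of a diagonal, and we use it to produce an actual correspondence. The proofs are completed in Section~\ref{end}.

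\begin{remark}{\rm
Optimality refers to a bound valid for all $(g,n)$. For a single type with $g\geq1$, other than $(1,1)$, we do not determine the least class which suffices in characteristic $p$.}
\end{remark}

\section{A Torelli theorem for metric graphs}\label{graphs}

In this section a {\it graph} is a finite connected metric graph $\Gamma$ with a set $W$ of marked vertices, such that all other vertices have valence at least $3$. We orient the edges and view the elements of $V=H_1(\Gamma,\R)$ as functions constant on edges, with scalar product $\int\alpha\alpha'\,ds$. Let $(\alpha_i)$ be an orthonormal basis, and define $\gamma_e\in V$ by $\langle\gamma_e,\alpha\rangle=\alpha(e)$.

For a continuous, piecewise polynomial function $f$, the measure $f''$ is the second derivative on the edges plus, at each break point or vertex, the sum of the outgoing slopes. Prescribing $f''$, of total mass zero, determines $f$ up to a constant. The {\it Dirichlet product} of $f$ and $h$ is $\int f'h'\,ds=-\int hf''$.

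Put $\cN=\mathrm{Sym}^2V\oplus\bigoplus_{v\in W}\R\omega_v$ and consider the $\cN$-valued measure
$$\mu=\sum_e\gamma_e^2\,ds|_e+\sum_{v\in W}\omega_v\delta_v,\qquad\mbox{of mass}\qquad\theta=\sum_i\alpha_i^2+\sum_{v\in W}\omega_v .$$
For $T\in(\cN/\theta)^*$ and $\alpha\in V$, define $f_T$ and the operator $A_\alpha$ by
$$f_T''=T(\mu),\qquad (A_\alpha f)''=\alpha f'\,ds .$$
Then $(A_\alpha f)'$ is $\alpha f$ minus its orthogonal projection on $V$, and $A_\alpha$ is skew for the Dirichlet product. Let $\cF$ be the space of the $f_T$, and $\cE$ the span of the $f_T$ and the $A_\alpha f_T$, both modulo constants.

\begin{theorem}\label{torelli}
Let $\Gamma_1,\Gamma_2$ be graphs. Identify $V_1$ with $V_2$ by an isometry and $W_1$ with $W_2$ by a bijection. Suppose that all Dirichlet products among the functions $f_T$ and $A_\alpha f_T$ are the same on the two graphs. Then these identifications are induced by an isometry $\Gamma_1\ra\Gamma_2$.
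\end{theorem}

We may assume that $\dim V+|W|\geq2$, since otherwise the graphs are points. A {\it series} $S$ is a maximal set of non-separating edges whose vectors $\gamma_e$ are proportional. (These are the C1-sets of \cite{CV}.) We orient its edges so that the $\gamma_e$ have a common value $\gamma_S$. Removing them leaves connected pieces $K_1,\ldots,K_r$, the {\it beads} of $S$, which $S$ joins in a cycle. Every other series lies in a single bead. By Menger's theorem, the entry and the exit of a bead are joined in it by two edge-disjoint paths. Hence there are two cycles which share exactly the edges of $S$, and so the $\gamma_S^2$ are linearly independent.

An {\it atom} is a series or a marked vertex. By the valence condition, every bead, and each side of a bridge, contains an atom. Let $l_S$ be the length of $S$ and $\ve_S=l_S^{1/2}\gamma_S$. Then $\mu=\sum_am_a\mu_a$, where $\mu_a$ is the uniform probability measure on the atom $a$, $m_S=\ve_S^2$ and $m_v=\omega_v$. The $m_a$ form a basis of a subspace $\cS\subset\cN$, and $\cF=(\cS/\theta)^*$. Let $\cN_S\subset\cS/\theta$ be spanned by the masses $\mu(K_j)$ of the beads of $S$. It contains $m_S$. Put
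$$\cI=\sum_S\gamma_S\otimes\cN_S\subset V\otimes\cS/\theta .$$

\begin{lemma}\label{tensor}
\begin{enumerate}
\item[(i)] This sum is direct.
\item[(ii)] If $\gamma_S\otimes\nu\in\cI$, then $\nu\in\cN_S$.
\item[(iii)] If $\gamma\neq0$, $\gamma^2\in\cS$ and $\gamma\otimes\gamma^2\in\cI$, then $\gamma$ is proportional to some $\gamma_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a relation $\sum\gamma_S\otimes\nu_S=\gamma\otimes\nu$ with $\nu_S\in\cN_S$. In case (i), $\gamma=0$. In case (iii), $\nu=\gamma^2$, and we assume that $\gamma$ is proportional to no $\gamma_S$. We view elements of $\cS$ as functions on the atoms, so that $\theta$ is the constant $1$. Since the $\gamma_S$ span $V$, we can lift the $\nu_S$ so that the relation holds in $V\otimes\cS$.

The function $\nu_S$ is constant on the atoms of each bead of $S$, so it defines a function on the vertices. Put $\Psi(v)=\sum_S\nu_S(v)\gamma_S$. Then $\Psi(v)=\nu(v)\gamma$ for $v\in W$, and
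$$\Psi(v)\in L_S:=\nu(S)\gamma+\R\gamma_S\qquad\mbox{if $v$ is an end of an edge of }S .$$
Also $\Psi$ has the same value at the two ends of a bridge, so we may contract the bridges.

It is enough to prove that $\Psi(v)\in\R\gamma$ for all $v$. Indeed, at an end $v$ of an edge of $S$ we have $\Psi(v)=\nu(S)\gamma+(\nu_S(v)-\nu_S(S))\gamma_S$. So $\nu_S$ is then constant whenever $\gamma_S\notin\R\gamma$. This gives (i) and (ii). In (iii) it gives $\gamma^2\in\R\theta$, which is impossible.

Suppose that $\Psi(v)\notin\R\gamma$. Then $v$ is unmarked. The vectors $\gamma_S$ of the series through $v$ lie in $P=\R\gamma+\R\Psi(v)$, but not in $\R\gamma$. A series has at most one incoming and one outgoing half-edge at $v$. So at least two series meet at $v$, and $P$ is a plane, which excludes case (i). By the independence of the squares, $P$ contains at most three of the $\gamma_S$.

Suppose that exactly two series meet at $v$. By Kirchhoff's law each has two half-edges there, so $v$ is a cut vertex separating them. This gives a decomposition $V=V'\oplus V''$ such that every $\gamma_S$ lies in one summand while $\gamma$ lies in neither. That contradicts $\gamma^2\in\cS$.

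If three series $S_1,S_2,S_3$ meet at $v$, we are in case (iii). Then $\gamma^2$ is a combination of the $m_{S_i}$ with three non-zero coefficients, and $\nu$ vanishes on the other atoms. The lines $L_{S_i}$ lie in $P\ssm\{0\}$, the other lines $L_S$ meet $P$ only at $0$, and $\Psi(W)\subset\{0\}$. By connectedness there is no other atom. So $\Gamma$ is the theta graph and $\cN_{S_i}=\R m_{S_i}$. No non-zero tensor of $V\otimes\theta$ is symmetric, so $\gamma^3$ is a combination of the $\gamma_{S_i}^3$. But the cubes of four pairwise non-proportional vectors are independent.
\end{proof}

Collapsing the beads turns $S$ into a circle with coordinate $x=s/l_S\in\R/\Z$, on which $K_j$ becomes a point $t_j$. Let $B_k$ be the periodic Bernoulli functions. For $f\in\cF$ we have
$$f'|_S=l_S^{-1/2}\lambda_S(f)+\sigma_S(f),$$
where
$$\lambda_S(f)=l_S^{-1/2}\int_Sf'\,ds,\qquad\sigma_S(f)=-\sum_jf''(K_j)B_1(x-t_j).$$
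For $t=\sum\alpha_i\otimes f_i\in V\otimes\cF$, put $At=\sum A_{\alpha_i}f_i$ and $t_S=\sum\langle\alpha_i,\ve_S\rangle f_i$. Then
\begin{equation}\label{At}
(At)''=\sum_S\lambda_S(t_S)\mu_S+\sum_Sl_S^{-1/2}\sigma_S(t_S)\,ds|_S .
\end{equation}
Hence $At\in\cF$ if and only if $t$ annihilates $\cI$. By Lemma~\ref{tensor}(i), the $\sigma_S(t_S)$ can be prescribed independently of each other. So, for each $S$ and $j$, the space $\cE$ contains the function $h_j$ with $h_j''=l_S^{-1/2}B_1(x-t_j)\,ds|_S$.

The next lemma is a form of an injectivity theorem of Betts and Dogra \cite{BD}.

\begin{lemma}\label{separate}
The functions of $\cE$ separate the points of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that they do not separate $p$ from $q\neq p$, and let $u''=\delta_q-\delta_p$. Then $\int uF''=0$ for all $F\in\cE$. After adding a constant, $u$ vanishes on $W$, has mean zero on every non-separating edge, and satisfies $\int_Sxu\,ds=0$ for every series $S$.

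If $u'\neq0$ at a point $b$ of a bridge, then $u>u(b)$ on one side and $u<u(b)$ on the other. This is impossible, since both sides contain atoms. So we may contract the bridges. Call an edge {\it ordinary} if its interior avoids $p$ and $q$. On such an edge $u$ is linear, with opposite values at the ends. Let $M$ be the maximum of $|u|$ on the vertices.

If $M=0$, then $p$ and $q$ must lie inside the same edge. The function $u$ vanishes off this edge and changes sign once on it. This contradicts $\int_Sxu\,ds=0$.

So, by symmetry, let $u(v)=M>0$. Some edge $vw$ is ordinary. Otherwise $\Gamma$ would consist of two loops, through $p$ and $q$ respectively, and $u$ would be positive on the first. Thus $u(w)=-M$. If $v\neq p$, then $u$ increases along some edge leaving $v$. This edge has $p$ in its interior, and also $q$, since $u$ has mean zero on it. The same argument applies at $w$. Hence either $(p,q)=(v,w)$, or $p$ and $q$ lie inside one edge joining $v$ to $w$. A third vertex adjacent to $v$ or $w$ would be a strict local extremum of $u$, which is impossible. So $\Gamma$ consists of at least three edges joining $v$ to $w$. Each is a series, and $\int xu\,ds\neq0$ on an ordinary one.
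\end{proof}

\begin{proof}[Proof of Theorem~\ref{torelli}]
Call an object {\it known} if it is the same for the two graphs. The Dirichlet products determine the linear relations among the $f_T$ and $A_\alpha f_T$. So $\cS$ and $\cI$ are known. By Lemma~\ref{tensor}(iii), the lines $\R\gamma_S$ are known. Since $\theta=\sum m_a$, so are the $m_S$, and we orient the series so that the $\ve_S$ are known. By Lemma~\ref{tensor}(ii), $\cN_S$ is known, and with it the distribution of the atoms among the beads of $S$.

Let $\delta_S\in\cS/\theta$ be the difference of the two functionals $\lambda_S$. Formula (\ref{At}), for $t$ annihilating $\cI$, shows that $\ve_S\otimes\delta_S\in\cI$. So $\delta_S\in\cN_S$. Since (\ref{At}) has mass zero for all $t$, we have $\sum\ve_S\otimes\delta_S=0$, and hence $\delta_S=0$. Thus the $\lambda_S$ are known, and each $h_j$ is a known combination of the $f_T$ and $A_\alpha f_T$.

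Fix a series $S$, of length $l$, and a bead $K_i$. Choose an atom $a_j$ in each bead $K_j$ and let $f_j''=\mu_S-\mu_{a_j}$. Then $\sigma_S(f_j)=B_1(x-t_j)$. Moreover $\sigma_{S'}(f_j)=0$ for the other series $S'$ outside $K_j$, and $f_j'=0$ on the bridges outside $K_j$. So, for $j\neq i$,
$$\int f_i'f_j'\,ds=\sum_{S'}\lambda_{S'}(f_i)\lambda_{S'}(f_j)+w_j,\qquad w_j:=\frac l2B_2(t_j-t_i).$$
Hence $w_j$ is known for $j\neq i$, while $w_i=l/12\geq w_j$.

The cycle $\gamma_S/|\gamma_S|^2$ equals $1$ on $S$. Its restriction $\eta_j$ to $K_j$ is the unit electrical current through that bead. With $r_{S'}=\langle\ve_S,\ve_{S'}\rangle/|\ve_S|^2$, the numbers
$$\rho_j:=l^{-1}\int\eta_j^2\,ds=\sum_{S'\subset K_j}r_{S'}^2,\qquad l^{-1/2}\int\eta_jf'\,ds=\sum_{S'\subset K_j}r_{S'}\lambda_{S'}(f)\quad(f\in\cF)$$
are known. Now $l^{1/2}h_i'$ equals $\frac l2B_2(x-t_i)-\ol w$ on $S$ and $(w_j-\ol w)\eta_j$ on $K_j$. Orthogonality to $\gamma_S$ gives $\ol w=\sum\rho_jw_j/(1+\sum\rho_j)$. Therefore
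$$\int h_i'^2\,ds=\frac{l^2}{720}+\ol w^2+\sum_j\rho_j(w_j-\ol w)^2 .$$
Regard the right side as a function of $l$, with $w_i=l/12$ and the other $w_j$ and the $\rho_j$ fixed. Its derivative is $l/360+\rho_i(w_i-\ol w)/6$. This is positive on the half-line where $l>0$ and $l/12\geq w_j$ for all $j$. So $l$ is known.

Next, $l^{1/2}\int h_i'f_j'\,ds$ is the sum of known terms and of
$$\frac{l^2}2\int_0^1B_2(x-t_i)B_1(x-t_j)\,dx=\frac{l^2}6B_3(t_j-t_i).$$
The pair $(B_2,B_3)$ is injective on $\R/\Z$, so $t_j-t_i$ is known. We have thus matched the oriented non-separating edges of the two graphs, with their lengths, their vectors $\gamma_e$, and the derivatives $f'$ for $f\in\cF$.

For $f''=\mu_a-\mu_{a'}$, the remaining part of $\int f'^2ds$ is the total length of the bridges separating $a$ from $a'$. Consider the metric tree obtained by contracting the non-separating edges. Each of its vertices of valence at most $2$ carries an atom, so it is determined by the distances between atoms. Hence the bridges are matched too, and $f'$ is known on every edge.

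Normalize the functions $F\in\cE$ to have mean zero on one fixed atom. Their means on all atoms are then known. If $F'$ is known on every edge, so is $F$. Indeed, the increase of $F$ across a bead $K_j$ is $\int\eta_jF'ds$, which settles the case of a series. For a bridge, take atoms $a,a'$ on its two sides and $f''=\mu_{a'}-\mu_a$. The value of $F$ at the end facing $a$ is $\int F\mu_a-\int F'f'ds$, the last integral being taken over the side of $a$.

It follows that every $f\in\cF$ is known on every edge. Then so is $(A_\alpha f)'$, and hence $A_\alpha f$. By Lemma~\ref{separate}, two ends of edges coincide in $\Gamma_1$ if and only if they coincide in $\Gamma_2$.
\end{proof}

\section{Local monodromy of class five}\label{local}

Let $K$ be the fraction field of the strict henselization of a smooth curve at a closed point. Let $X/K$ be either a proper curve of genus $g\geq2$ with semistable reduction, or an elliptic curve with multiplicative reduction, punctured at the origin. Let $\Gamma$ be the dual graph of the minimal regular model, with edges of length $1$. In the elliptic case we also allow repeated blow-ups at the origin of the special fibre. We mark the vertices of positive genus, or the vertex which carries the puncture. Up to subdivision, $\Gamma$ is a graph in the sense of Section~\ref{graphs}.

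We use the non-abelian Picard--Lefschetz formula (see \cite{AMO}, \cite{BD}). Inertia acts on the pro-$\ell$ fundamental groupoid through the product $\tau$ of the Dehn twists along the vanishing cycles. This holds in any residue characteristic different from $\ell$, by Abhyankar's lemma on the versal deformation over the Witt vectors. Explicitly, the groupoid is generated by the groups
$$\pi_v=\Big\langle A_i,B_i,z_e\ \Big|\ \prod(A_i,B_i)\prod z_e=1\Big\rangle,$$
where $e$ runs over the edges leaving $v$, and by paths $p_e=p_{\bar e}^{-1}$ with $z_ep_e=p_ez_{\bar e}^{-1}$. At the punctured vertex the relation is omitted. The twist $\tau$ fixes each $\pi_v$ and sends $p_e$ to $z_ep_e$.

Fix an embedding $\Q_\ell\subset\C$. Let $H=V_x\oplus\bigoplus_vH_v\oplus V_y$. Here $H_v$ is the complex first homology of the component $v$, and $V_x,V_y$ are copies of $V_\C$, with elements $x_\alpha,y_\alpha$. Map $\cN$ to $\wedge^2H$ by sending $\gamma^2$ to $[x_\gamma,y_\gamma]$ and $\omega_v$ to the symplectic element of $H_v$. In the elliptic case send $\omega_v$ to $-[x_{\alpha_1},y_{\alpha_1}]$. Let $\fg$ be the completed free Lie algebra on $H$ modulo the image of $\theta$. Then $\cN/\theta$ embeds in $\fg$. Besides the degree, $\fg$ has a grading by {\it weight}, in which $V_x$, $H_v$, $V_y$ have weights $0$, $1$, $2$.

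\begin{lemma}\label{lie}
Let $m,m_i\in\fg$ be homogeneous of degree at least $2$.
\begin{enumerate}
\item[(i)] If $[m,h]=0$ for some $0\neq h\in H$, then $m=0$.
\item[(ii)] If the $m_i$ have weight $2$ and $\sum[x_{\alpha_i},m_i]=0$, then all $m_i$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is standard for free Lie algebras, so let $g\geq2$. Take a symplectic basis with $a_1=h$. The words not containing $b_2a_2$ form a basis of the enveloping algebra, stable under multiplication by $a_1$ on either side. So $m$ is a multiple of a power of $a_1$. Being primitive, it is zero.

(ii) By Lazard elimination, the part of weight $2$ of the free Lie algebra is
$$(T(V_x)\otimes V_y)\oplus\wedge^2\Big(T(V_x)\otimes\bigoplus H_v\Big).$$
This is a direct summand of a free module over the tensor algebra $T(V_x)$, so the assertion holds there. The relations of weight $2$ form the submodule $T(V_x)\theta$. If $\sum x_{\alpha_i}m_i=\sum x_{\alpha_i}t_i\theta$, then $m_i=t_i\theta$.
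\end{proof}

Put $a=x_{\gamma_e}$ on the edge $e$. Following the construction in \cite{BD}, define $\fg$-valued functions $\Phi_k$, of mean zero on a fixed atom, by
$$\Phi_2''=-\mu,\qquad\Phi_{k+1}''=-[a,\Phi_k']\,ds .$$
Thus $\Phi_k$ has degree $k$ and weight $2$. Put
$$b=y_{\gamma_e}+\sum_{k\geq2}\Phi_k',\qquad j=\sum_{k\geq2}(k-1)\Phi_k .$$
Then $b'=-[a,b]$ on the edges. At each vertex $\omega_v+\sum b_e(0)=0$, where the sum is over the outgoing edges and $\omega_v=0$ for unmarked $v$.

\begin{lemma}\label{formula}
The complex Malcev completions of the sets of paths between vertices can be identified with $\exp\fg$, compatibly with composition, so that $\log\tau$ acts on paths from $v$ to $v'$ by
\begin{equation}\label{paths}
w\mapsto Dw-j(v)w+wj(v').
\end{equation}
Here $D$ is the derivation given by
$$Dx_\alpha=y_\alpha+\int\alpha[j,a]\,ds,\qquad Dy_\alpha=\int\alpha[j,b]\,ds,\qquad Dh=[j(v),h]\quad(h\in H_v).$$
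Moreover $D\omega_v=[j(v),\omega_v]$.
\end{lemma}

\begin{proof}
Consider the completed Lie algebra generated by $H_v$ and symbols $\zeta_e$ of degree $2$, with the relation $\omega_v+\sum\zeta_e=0$ (omitted at the punctured vertex). The group $\pi_v$ maps to its exponential so that $A_i,B_i$ have the expected leading terms and $z_e$ goes to a conjugate of $\exp\zeta_e$. Indeed, the relation of $\pi_v$ holds in degree $2$. An error of higher degree is a sum of brackets with generators, and is removed by changing $A_i$, $B_i$ and the conjugating elements. The image is Zariski dense.

Substitute $b_e(0)$ for $\zeta_e$, so that $z_e\mapsto k_e\exp(b_e(0))k_e^{-1}$, and send $p_e$ to $k_e\exp(a)k_{\bar e}^{-1}$. The remaining relations hold because $b'=-[a,b]$. The resulting map is a symplectic isomorphism on homology. By \cite{Lab}, it identifies the Malcev completion with $\exp\fg$.

Any infinitesimal automorphism of the groupoid has the form (\ref{paths}), for some derivation $D$ and some elements $j(v)$, to which a common constant may be added. We compute them for $\log\tau$. As $\pi_v$ is fixed, $D=\ad j(v)$ on $H_v$ and on the $b_e(0)$, hence on $\omega_v$. Extend $j$ along an edge leaving $v$ by the equation
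$$D(e^{sa})-j(v)e^{sa}+e^{sa}j(s)=s\,b(0)e^{sa}.$$
Since $\tau(p_e)=z_ep_e$, the function $j$ is continuous on $\Gamma$. From the equation we obtain
$$j'=b-[a,j]-Da,\qquad Db=[j,b].$$
Now $Da$ is a cycle with coefficients in $\fg$, and derivatives are orthogonal to cycles. So the part of $j$ of degree $1$ is constant, and in higher degrees $j_{k+1}''=\Phi_{k+1}''-[a,j_k']\,ds$. By induction $j_k=(k-1)\Phi_k$, once the constant is normalized. Integrating the two identities against $\alpha$ gives $Dx_\alpha$ and $Dy_\alpha$.
\end{proof}

A quasi-isogeny $\varphi$ between the Jacobians of two such curves $X_1,X_2$ acts on $H_1(\Gamma,\Q)$ and on the abelian part of the reduction. We call $\varphi$ {\it graphic} if there is an isometry $\Gamma_1\ra\Gamma_2$ which induces the first map, and such that the second carries the Jacobian of each component to that of the corresponding component.

\begin{proposition}\label{graphic}
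Let $\psi:\Pi_1/\Pi_1^{[6]}\ra\Pi_2/\Pi_2^{[6]}$ be an isomorphism compatible with the outer actions of inertia. Suppose that on homology it is given by a quasi-isogeny $\varphi$ which preserves the polarizations. If $g\geq2$, then $\varphi$ is graphic. In the elliptic case, the circles of $\Gamma_1$ and $\Gamma_2$ have the same length.
\end{proposition}

\begin{proof}
Write $D=D_0+D_2+D_3+\cdots$ according to the degree. All terms have weight $2$. The map $\varphi$ commutes with $D_0$, so it respects the image and the kernel of $D_0$ in $H$. The associated graded map is symplectic, and acts on $V_x$ and $V_y$ by the same isometry $V_1\ra V_2$. This isometry is real because $\varphi$ is a quasi-isogeny. We use the graded map to identify $\fg_1$ with $\fg_2$.

Let $\mathfrak o$ be the Lie algebra of outer derivations of $\fg/\fg_{\geq6}$. Then $\psi=\exp Z$ for some $Z\in\mathfrak o$ whose part of degree $0$ has positive weights, and $\exp(\ad Z)D^{(1)}=D^{(2)}$. We claim that $D^{(1)}=D^{(2)}$ in $\mathfrak o$. The argument is that of Deligne's splitting of a relative weight filtration.

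Let $\Lambda$ be the derivation which sends $y_\alpha$ to $x_\alpha$ and kills $V_x$ and the $H_v$. Together with $D_0$ it generates $\mathfrak{sl}_2$, and $[D_0,\Lambda]$ acts as weight minus degree. We have $\Lambda j=0$ and $\Lambda b=a$. So Lemma~\ref{formula} gives $[\Lambda,D_k]=0$ for $k>0$.

Suppose that $Z$ has a non-zero component $Z'$ of degree $k$ and weight $w\leq0$. Take $k$ minimal, and then $w$ minimal. Comparing components of degree $k$ and weight $w+2$ shows that $[Z',D_0]$ equals $0$ or $D_k^{(2)}-D_k^{(1)}$. The image of $\ad D_0$ meets the kernel of $\ad\Lambda$ trivially, so $[Z',D_0]=0$. Since $w-k<0$, this forces $Z'=0$. Hence $Z$ has only positive weights, and the claim follows by taking the parts of weight $2$. Thus
\begin{equation}\label{inner}
D_k^{(1)}-D_k^{(2)}=\ad c_k\qquad(k=2,3,4),
\end{equation}
with $c_k$ of degree $k$ and weight $2$.

In the elliptic case use the minimal models, and normalize the $\Phi_k$ on the circle, of length $l$. With $x=x_{\alpha_1}$ and $y=y_{\alpha_1}$, we find
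$$D_4x=0,\qquad\Phi_4(v)=\frac{l^2}{720}[x,[x,[x,y]]].$$
By Lemma~\ref{lie}(i), $c_4=0$. Evaluating $D_4$ on $\omega_v$ gives $l_1=l_2$.

Let $g\geq2$. We first match the spaces $H_v$. Let $h$ belong to one of these spaces for $X_2$, and write $h=\sum h_v$ in the decomposition for $X_1$. By (\ref{inner}), $\sum[\Phi_2^{(1)}(v),h_v]\in[\fg,h]$. Suppose that $h_v\neq0\neq h_{v'}$ with $v\neq v'$. Choose a linear form $r$ on $H$ with $r(h_v)=1$ and $r(h_{v'})=-1$, vanishing on $V_x$, $V_y$ and the other components of $h$. The pair of forms $(\langle h,\cdot\rangle,r)$ defines a homomorphism from $\fg$ to the free Lie algebra on two generators, which kills $h$. It sends $\Phi_2^{(1)}$ to the commutator of the generators times a function $u$ with $u''=\pm(\delta_v-\delta_{v'})$. Our relation becomes $u(v)=u(v')$, which is false. So $h$ lies in a single $H_v$. By symmetry the two decompositions coincide, and this identifies $W_1$ with $W_2$.

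Now evaluate (\ref{inner}) on $H_v$ and on $V_x$, and apply Lemma~\ref{lie}. We get
$$j_k^{(1)}(v)-j_k^{(2)}(v)=c_k,\qquad\int\alpha\alpha'j_k^{(1)}ds-\int\alpha\alpha'j_k^{(2)}ds=\langle\alpha,\alpha'\rangle c_k .$$
So $\int\Phi_k\,T(\mu)$ is the same for both graphs when $k\leq4$ and $T(\theta)=0$. By Lemma~\ref{lie}(ii), $V_x^{\otimes(k-2)}\otimes\cN/\theta$ embeds in $\fg$. In these spaces the coordinates of $\Phi_2$, $\Phi_3$, $\Phi_4$ are, up to sign, the functions $f_{T'}$, $A_\alpha f_{T'}$, $A_\alpha A_{\alpha'}f_{T'}$. Since $A_\alpha$ is skew, Theorem~\ref{torelli} applies.
\end{proof}

We also need the relative Oda--Tamagawa criterion of \cite{BD}, which follows from the same formulas.

\begin{lemma}\label{path}
Let two sections of the model avoid the puncture and meet the components $v$ and $v'$. If some path between them is invariant under inertia modulo $\Pi^{[4]}$, then $v=v'$.
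\end{lemma}

\begin{proof}
Let $w$ be the part of weight $0$ of the path. By (\ref{paths}), $Dw=j(v)w-wj(v')$ in degrees at most $3$. Let $k\leq3$, and suppose that $\log w$ and $j(v)-j(v')$ vanish in degrees less than $k$. Then $D_0(\log w)_k=j_k(v)-j_k(v')$. This element is killed by $\Lambda$, so it is zero, and then $(\log w)_k=0$. Hence $\Phi_2$ and $\Phi_3$ agree at $v$ and $v'$. Now apply Lemma~\ref{separate}.
\end{proof}

\section{Intersection numbers on the fibre product}\label{global}

Let $U$ be a smooth affine curve over an algebraically closed field and $B$ its completion. Let $f_i:X_i\ra U$, for $i=1,2$, be smooth proper curves of genus $g\geq2$, whose minimal regular models $\cX_i\ra B$ are semistable. Let $\omega_i$ be the relative dualizing class and $\kappa_i=\omega_i/(2g-2)$. By the theorem of Arakelov and Szpiro \cite{Sz}, $\omega_i$ is nef, and $\omega_i^2>0$ unless $X_i$ is isotrivial.

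Let $\varphi$ be a quasi-isogeny from the Jacobian $J$ of $X_1$ to that of $X_2$ which preserves the polarizations. For a sufficiently divisible integer $m$, define $a_i:X_i\ra J$ by
$$a_1(x)=m(x-\kappa_1),\qquad a_2(y)=m\varphi^{-1}(y-\kappa_2).$$

\begin{theorem}\label{contract}
Suppose that $X_1$ is not isotrivial and that $\varphi$ is graphic at every point of $B\ssm U$. Suppose also that $\varphi$ lifts to an isomorphism $\Pi_1/\Pi_1^{[3]}\ra\Pi_2/\Pi_2^{[3]}$ compatible with the outer actions of $\pi_1(U)$. Then the map $d(x,y)=a_1(x)-a_2(y)$ contracts a curve in the geometric generic fibre of $X_1\times_UX_2$.
\end{theorem}

The proof occupies this section. We identify the dual graphs of $\cX_1$ and $\cX_2$, and write $C_v$ for the component of a vertex $v$. After a base change, each $\kappa_i$ is generically a rational combination of sections, and all dual graphs are bipartite. We colour their vertices white and black, and orient the edges from white to black.

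We use models of the kind constructed in \cite{GS}. For $I=(i_0,\ldots,i_r)$, let $\cY_I$ be obtained from the fibre product of the $\cX_{i_k}$ over $B$ as follows. For each pair of factors, blow up the locus where both coordinates lie on white components. Near a tuple of nodes $x_ky_k=t$, this blows up the ideals $(x_k,x_l)$. Up to permutation, a chart has coordinates $x_0,x_1/x_0,\ldots,x_r/x_{r-1},y_r$, whose product is $t$. So $\cY_I$ is smooth and projective, with reduced fibres whose components are smooth and indexed by tuples of vertices. Forgetting a factor is a flat morphism.

In the threefold $\cY_{ij}$, a pair of nodes $(e,e')$ is replaced by a rational curve $C_{ee'}$. The component of index $(v,w)$ is $C_v\times C_w$, blown up at the pairs of nodes if $v$ and $w$ have the same colour. The diagonal $\Delta\subset\cY_{ii}$ is isomorphic to $\cX_i$, with normal class $-\omega_i$. It meets no double curve of a fibre except the $C_{ee}$. We write $F$ for the class of a fibre, and use primes for pull-backs from the two factors.

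Let $\cJ$ be the identity component of the N\'eron model of $J$. We take $m$ such that $a_i$ sends the smooth locus of $\cX_i\ra B$ to $\cJ$. Let $\cM$ be the rigidified extension to $\cJ$ of a symmetric line bundle representing twice the principal polarization. It is relatively ample \cite{Ra}. A rigidified line bundle on a fibre power of $\cJ$ is determined by its generic fibre, so $\cM$ satisfies the theorem of the cube and $[r]^*\cM=r^2\cM$. Define $\Q$-divisor classes on $\cX_i$ and $\cY_{ij}$ by
$$\Theta_i=m^{-2}a_i^*\cM,\qquad N=m^{-2}(a_i-a_j)^*\cM=\Theta_i'+\Theta_j''+2P,$$
extending them across codimension $2$. The class $P$ comes from a bi-additive class on $\cJ\times_B\cJ$. On the generic fibre of $\cY_{ii}$ we have the classical identities
\begin{equation}\label{generic}
\Theta_i=2g\kappa_i,\qquad P=\Delta-\kappa'-\kappa'',\qquad N=2\Delta+\omega'+\omega''.
\end{equation}

Let now $H$ be the rational Tate module of $J$, with symplectic element $\theta$. We omit Tate twists. Let $u_i\in H^1(X_i,H)$ be $m^{-1}$ times the Kummer class of $a_i$. Over $U$, the cohomology class of $P$ is, up to sign, the contraction of $u_i'\cup u_j''$. Put
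$$\nu_i=f_{i*}(u_i^3)\in H^1(U,\wedge^3H).$$
The next lemma expresses the relation between the Ceresa class and the monodromy of class $2$ (compare \cite{HM}).

\begin{lemma}\label{ceresa}
We have $\nu_1=\nu_2$.
\end{lemma}

\begin{proof}
Each $\pi_1(X_i)$ has a quotient which is an extension of $\pi_1(U)$ by $Q=\Pi/\Pi^{[3]}$. The outer actions agree and $\pi_1(U)$ has $\ell$-cohomological dimension at most $1$. So the two extensions are isomorphic, say to $G$. View $u=u_1$ as a class on $G$, and hence on both curves.

The image of $u^2$ in $H^2(G,\wedge^2H/\theta)$ vanishes on $Q$. It is therefore the cup product of $u$ with a class from $H^1(U,H^*\otimes\wedge^2H/\theta)$. Multiply by $u$ and push forward. This shows that the image of $f_{i*}(u^3)$ in $H^1(U,(\wedge^2H/\theta)\otimes H)$ does not depend on $i$. The map $\wedge^3H\ra(\wedge^2H/\theta)\otimes H$ is a split injection of representations of the symplectic group. So $f_{2*}(u^3)=\nu_1$.

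Now $u_2=u+f_2^*c$ for some $c\in H^1(U,H)$, so $\nu_2-\nu_1$ is a fixed non-zero multiple of $\theta\wedge c$. The contraction of $\theta\wedge c$ is $(g-1)c$. The contraction of $\nu_i$ is a multiple of $f_{i*}(\Theta_i\cup u_i)$, which vanishes because $\Theta_i=2g\kappa_i$ generically. Hence $c=0$.
\end{proof}

Call an object on $\cY_{ij}$ {\it universal} if it does not depend on $(i,j)\in\{1,2\}^2$, where vertical components and double curves are labelled by the common graphs. The idea of reading degrees from monodromy goes back to \cite{Stix}. Steps 2 and 3 below adapt Zhang's computation of the height of the Gross--Schoen cycle \cite{Z}.

\begin{lemma}\label{numbers}
There is a $\Q$-divisor class $L$ on each $\cY_{ij}$, numerically equal to $\Delta$ when $i=j$, with the following property. The triple intersection numbers among $N$, $L$ and the vertical components, and the degrees of $L$ on the double curves, are universal.
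\end{lemma}

\begin{proof}
{\it Step 1: the special fibres.} Let $R$ be the strict henselization of $B$ at a closed point. For a section $y$ of $\cX_j$ over $R$, the degree of $P$ on $C_v\times y$ is the value at $a_j(y)$ of a homomorphism $\cJ(R)\ra\frac1{2m^2}\Z$. As $\cJ(R)$ is $\ell$-divisible, this degree is zero. The same holds with the factors exchanged. Together with bi-additivity, this gives
\begin{equation}\label{rigid}
\mathrm{pr}_{1*}(P\cdot\kappa'')=0,
\end{equation}
for every extension of the generic class $\kappa_j$ to $\cX_j$.

Put $c(e,e')=P\cdot C_{ee'}$. The double curve $C_v\times e'$ lies on two components. It is numerically $C_v\times y$ on one of them and $C_v\times y-\sum_{e\ni v}C_{ee'}$ on the other. So $c(\cdot,e')$ is a cycle of $\Gamma$.

We now use the description of the reduction of a Jacobian in \cite{BR}. With $K$ the fraction field of $R$, there is an isomorphism
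\begin{equation}\label{trop}
J(\ol K)/\cJ(\ol R)\cong H_1(\Gamma,\Q)/H_1(\Gamma,\Z),
\end{equation}
compatible with homomorphisms. The image of a divisor depends only on its retraction to $\Gamma$, and moves with velocity $\gamma_e$ when one of its points moves along $e$.

Let $y\in X_j(\ol K)$ retract to the point of $e'$ with coordinate $s\in(0,1)$. The fibre of $\cY_{ij}\ra\cX_j$ over $y$ is a model of $X_i$ with an extra component $C_{ee'}$ at the point $s$ of each edge $e$. On it, $P$ has degree $c(e,e')$ on $C_{ee'}$ and degree $0$ on the $C_v$. Generically, it represents the image of $y-\kappa_j$ under the identification of the Jacobians. Varying $s$, we obtain $\sum_ec(e,e')\gamma_e=\gamma_{e'}$. The left side is the cycle $c(\cdot,e')$ itself, so $c(e,e')=\langle\gamma_e,\gamma_{e'}\rangle$.

Thus, on the component $(v,w)$, the cohomology class of $P$ has the form $q+t$. Here $t$ is a universal combination of fibre classes and exceptional curves. The class $q\in H^1(C_v)\otimes H^1(C_w)$ is given by the identification of the abelian parts. So it is zero for $v\neq w$ and a symplectic isomorphism for $v=w$. Hence all intersection numbers among $P$, $\kappa'$, $\kappa''$ and vertical components which involve a vertical component are universal. So are the degrees of these classes on the double curves.

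{\it Step 2: $P^3$ is universal.} Fix $j$, and let $p:\cY_{ijjj}\ra\cT=\cY_{jjj}$ forget the first factor. Put
$$z_i=p_*(P_{01}P_{02}P_{03})\in H^4(\cT,\Q_\ell),\qquad z=z_1-z_2 .$$
Over $U$, the class $z_i$ is, up to a common sign, the contraction of $\nu_i$ with the three pull-backs of $u_j$. So $z$ vanishes over $U$, by Lemma~\ref{ceresa}.

Let $Z$ be a component of a special fibre of $\cT$. Its inverse image is a union of components $Z_v$, and $z_i|_Z$ is the sum over $v$ of the push-forwards from $Z_v$ of $\prod_{k=1}^3(q_k+t_k)$. We expand this product.
\begin{itemize}
\item The term with three factors $q_k$ vanishes, as $C_v$ is a curve.
\item The terms with one factor $q_k$ push forward to zero. Indeed, each $t_k$ is the sum of a class from $Z$ and a class supported over finitely many points of $C_v$, and $H^1(C_v)$ kills the latter.
\item A product of two $q_k$ is the point class of $C_v$ times a class from $Z$. The second factor does not depend on $i$, since $\varphi$ is symplectic.
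\end{itemize}
There remain push-forwards of universal polynomials in the $t_k$ and the point class of $C_v$. These do not depend on $i$, because $Z_v\ra Z$ and its classes deform with the pointed curve $C_v$, whose moduli are connected. So $z|_Z=0$. Since $\cT$ is smooth and projective, the theory of weights shows that $z$ vanishes on each whole special fibre.

By the decomposition theorem \cite{BBD}, the direct image of $\Q_\ell$ under $\cT\ra B$ is a sum of punctual complexes and of shifted direct images of local systems on $U$. A class which vanishes over $U$ and on the special fibres has components only in the groups $H^2(B,\cdot)$. It is therefore a Gysin image from a smooth fibre. So $z$ is orthogonal to every cycle which is homologically trivial on smooth fibres.

The modified diagonal of \cite{GS}, based at $\kappa_j$, is such a cycle. It is the small diagonal plus a combination of cycles on which one coordinate equals $\kappa_j$. By (\ref{rigid}), each $z_i$ vanishes on the latter cycles. On the small diagonal, $z_i$ takes the value $P^3$ of $\cY_{ij}$. So this number does not depend on $i$, nor, by symmetry, on $j$.

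{\it Step 3: the other numbers.} By (\ref{generic}), on $\cY_{ii}$ we have $P=\Delta-\kappa'-\kappa''+\Xi_i$ with $\Xi_i$ vertical. By Step 1, $\Xi_1-\Xi_2$ has degree zero on all curves $C_v\times y$ and $x\times C_w$. So it is numerically a multiple of $F$. By (\ref{rigid}), $\Xi_i\kappa'\kappa''=\kappa_i^2$, and hence $\Xi_1-\Xi_2=(\kappa_1^2-\kappa_2^2)F$. We have
$$(\Delta-\kappa'-\kappa'')^3=\big((2g-2)^2+6(2g-2)+6\big)\kappa_i^2,\qquad P^2F=-2g .$$
So the values of $P^3$ on $\cY_{11}$ and $\cY_{22}$ differ by $(2g-2)(2g+1)(\kappa_1^2-\kappa_2^2)$. By Step 2, $\kappa_1^2=\kappa_2^2$ and $\Xi_1=\Xi_2=:\Xi$. In particular, all our numbers agree on $\cY_{11}$ and $\cY_{22}$.

The cubic monomials in $\kappa',\kappa''$ are now universal, and the monomials in $P,\kappa',\kappa''$ which are linear in $P$ vanish. The class $\mathrm{pr}_{1*}(P^2)$ is the pull-back under $a_i$ of a quadratic class on $\cJ$, the Deligne pairing of the Poincar\'e bundle of $\cX_j$ with itself. This class is determined by its generic N\'eron--Severi class, which does not depend on $j$ since $\varphi$ preserves the polarizations. So $P^2\kappa'$, and likewise $P^2\kappa''$, is universal.

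Finally, $N|_\Delta=0$ gives $\Theta_i=2g\kappa_i-\Xi|_\Delta$. Thus both $N$ and $L:=P+\kappa'+\kappa''-\Xi$ are universal combinations of $P$, $\kappa'$, $\kappa''$ and vertical components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contract}]
Let $\cY=\cY_{12}$. Computing on $\cY_{11}$, where $L=\Delta$ and $N|_\Delta=0$, we obtain
\begin{equation}\label{table}
N^2L=NL^2=NLF=0,\qquad N^2F>0,\qquad L^3=\omega_1^2>0 .
\end{equation}
Moreover $L^2Z\leq0$ for every vertical prime divisor $Z$, and $L$ has degree zero on every double curve other than the $C_{ee}$.

Choose a projective compactification $\ol\cJ\ra B$ of $\cJ$ on which $\cM+m^2cF$ extends to a nef $\Q$-line bundle, for some $c>0$. We claim that the rational map $d:\cY\dashrightarrow\cJ$ is defined at the generic point of $C_{ee}$. Take a closed point of the closure of its graph in $\cY\times_B\ol\cJ$, above a general point of $C_{ee}$. It is a specialization of a pair $(x,y)$ with the same retraction to $e$. In (\ref{trop}), the maps $a_1$ and $a_2$ vanish at the vertices and have the same velocity $m\gamma_e$ along $e$. So $d(x,y)$ specializes into $\cJ$. Now resolve $d$ over the two-dimensional regular local ring at the generic point of $C_{ee}$. The exceptional curves are projective lines mapping to a semi-abelian variety, so they are contracted. This proves the claim.

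Thus $d$ is a morphism to $\cJ$ outside a union $\Sigma$ of points and of curves on which $L$ has degree zero. For $r\geq1$, let $\cY_r\ra\cY$ be the normalized closure of the graph of $[r]\circ d$. Let $N_r$ be $(mr)^{-2}$ times the pull-back to $\cY_r$ of the above nef bundle. Then $N_r$ is nef, and differs from $N+cF/r^2$ by a divisor supported over $\Sigma$. The pull-back of $L$ is numerically trivial over $\Sigma$. So, for divisors $A,A'$ on $\cY$,
\begin{equation}\label{approx}
N_rAA'=(N+cF/r^2)AA',\qquad N_r^2L=0,\qquad N_r^2F=N^2F .
\end{equation}

By the Hodge index theorem on $\cY_r$ and passage to the limit, the form $(A,A')\mapsto NAA'$ has at most one positive eigenvalue. By (\ref{table}), $L$ is isotropic for this form and orthogonal to $N+c'F$, whose square is positive for large $c'$. Hence
\begin{equation}\label{kernel}
NLA=0\qquad\mbox{for every divisor }A\mbox{ on }\cY .
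\end{equation}

Next we use Siu's inequality, in the manner of Yuan \cite{Yu}. It says that, for nef classes $D,D'$ on a projective threefold, $D-D'$ is big if $D^3>3D^2D'$ (\cite{Laz}, Theorem~2.2.15). Choose a rational $\ve>0$ with $L^2(L+\ve F)>0$, and write $L+\ve F=A-A'$ with $A,A'$ ample. By (\ref{approx}) and $N_r^3\geq0$,
$$(N_r+tA)^3-3t(N_r+tA)^2A'\geq3t\ve N^2F-O(t^2),$$
uniformly in $r$. Fix a small rational $t>0$. Then $N_r+t(L+\ve F)$ is big for all $r$. So its push-forward $N+cF/r^2+t(L+\ve F)$ is $\Q$-effective. For large $r$, it has positive intersection with $L^2$. Hence there is a prime divisor $E\subset\cY$ with $L^2E>0$, and $E$ must be horizontal.

Work on a resolution of the strict transform of $E$ in $\cY_r$. There $N_r$ and $F$ are nef and $L$ has positive square. Projecting to the orthogonal complement of $L$, which is negative definite, we get
$$(N_r\cdot F)(L\cdot L)\leq2\,|N_r\cdot L|\,|F\cdot L| .$$
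The left side equals $(NFE)(L^2E)$. By (\ref{kernel}) and the triviality of $L$ over $\Sigma$, the right side equals $2c(FLE)^2/r^2$. Letting $r$ grow gives $NFE=0$. So $d$ contracts the generic fibre of $E$.
\end{proof}

\section{Rigidity of families of pointed curves}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\beta$ gives an outer isomorphism between the local systems of groups $\Pi/\Pi^{[c+1]}$ of the two families. The isomorphisms of fibres which induce it form an open and closed substack $I$ of $\mathrm{Isom}_S(C_1,C_2)$, which is finite and unramified over $S$. An automorphism of a fibre which is trivial on homology is the identity. So $I\ra S$ is a closed immersion. As $S$ is reduced, we only have to show that it is surjective.

We may extend $k$ to the algebraically closed field of $\xi$, and join points by chains of curves. So we may assume that $S=U$ is a smooth affine curve and $\xi$ a closed point. We may also replace $U$ by any smooth curve which dominates it and has a point above $\xi$. In particular, we assume that all reductions are semistable.

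The hypothesis is preserved when marked points are forgotten. We first treat the {\it minimal types} $(g,0)$, $(1,1)$ and $(0,3)$, of which the last is trivial. It then remains to add one point to a minimal type.

\smallskip
{\it Minimal types in characteristic $p$.} If both families are isotrivial, they become constant after a base change and there is nothing to prove. So let $C_1$ be non-isotrivial.

Descend the data to a finitely generated field, with $\xi$ and $\beta$ rational. The isomorphism of Tate modules given by $\beta$ is then invariant under the arithmetic fundamental group of $U$. By the Tate conjecture for homomorphisms (Zarhin and Mori, see \cite{MB}), it lies in $\mathrm{Hom}(J_1,J_2)\otimes\Z_\ell$. Specialization to $\xi$ is injective on homomorphisms, and our element becomes rational there. So it is a quasi-isogeny $\varphi$. It preserves the polarizations, as it does so at $\xi$.

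Let $g\geq2$. By Proposition~\ref{graphic} and Theorem~\ref{contract}, after a base change $d$ contracts a geometrically integral curve $E$ of the generic fibre. Identify the fibres over $\xi$ by $\beta$. On their product, $N=2\Delta+\omega'+\omega''$ has positive degree on every integral curve except $\Delta$. So $E$ specializes to $r\Delta$ for some $r\geq1$, and
$$2p_a(E)-2=(2g-2)(2r-r^2).$$
Since $E$ dominates a curve of genus $g$, we get $r=1$. Thus $E$ is the graph of an isomorphism. It extends over $U$ and specializes to $\beta$.

Let $g=1$. Then $\varphi$ is an isomorphism on all Tate modules prime to $p$, since it is one at $\xi$. The generic fibre is ordinary. So, up to isomorphisms, $\varphi$ is geometrically $p^a$ times the $b$-th power of the relative Frobenius, with $a,b\in\Z$. The orders of the poles of the two $j$-invariants differ by the factor $p^b$. Proposition~\ref{graphic} gives $b=0$. As $\varphi$ has degree $1$, it is an isomorphism.

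\smallskip
{\it Minimal types in characteristic zero.} We may take $k=\C$. By Grothendieck's theorem, $\beta$ extends to an isomorphism $\varphi$ of polarized Jacobians, which settles $g=1$. For $g\geq2$, Torelli's theorem gives, after a base change, an isomorphism $\beta':C_1\ra C_2$ inducing $\pm\varphi$. We are done unless the sign is negative and the generic fibre is not hyperelliptic. In that case $\iota=\beta^{-1}\beta'_\xi$ is a hyperelliptic involution of $C_{1,\xi}$ which commutes with the monodromy of class $2$.

The Ceresa normal function is an admissible variation of mixed Hodge structure, an extension of $\Q$ by $\wedge^3H/H$. The Torelli group acts on it through the Johnson homomorphism \cite{Hain}. So the monodromy of this variation over $U$ commutes with $\iota$. The line fixed by $\iota$ is then a monodromy invariant Hodge splitting at $\xi$. By the theorem of the fixed part, the normal function is torsion on $U$. Hence the harmonic volume is locally constant on $U$.

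The harmonic volume is also locally constant on the hyperelliptic locus. We check that its differential is injective in the normal directions, which Harris \cite{Ha} proved at a general point. His variational formula reads as follows. Let $\eta,\eta'$ be holomorphic forms orthogonal to a third one $\eta''$, and let $\partial\bar\partial G=\eta\wedge\bar\eta''$ and $\partial\bar\partial G'=\eta'\wedge\bar\eta''$. Then the differential of the harmonic volume of $\eta\wedge\eta'\wedge\bar\eta''$ is a non-zero constant times the quadratic differential $\eta\,\partial G'-\eta'\,\partial G$.

On the curve $y^2=R(x)$, take orthogonal forms $\eta_k=P_k(x)\,dx/y$, with $P_k$ monic of degree $k$. For $(\eta,\eta',\eta'')=(\eta_0,\eta_k,\eta_1)$, with $2\leq k\leq g-1$, Cauchy's formula gives a non-zero multiple of
$$\frac{dx^2}y\int_\C\frac{P_k(x)-P_k(z)}{x-z}\,\ol{P_1(z)}\,\frac{dz\wedge d\bar z}{|R(z)|}.$$
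The integral is a polynomial in $x$ of degree exactly $k-2$. So these differentials span the conormal space of the hyperelliptic locus. It follows that the fibres of $C_1$ near $\xi$ are hyperelliptic, a contradiction.

\smallskip
{\it Adding a point.} We now have one punctured curve of minimal type, with group $\Pi$, and two sections $s_1,s_2$ of it with $s_1(\xi)=s_2(\xi)$. They give two splittings of the homotopy sequence, which differ by a cocycle $\chi:\pi_1(U,\xi)\ra\Pi$. We claim that $\chi$ takes values in $\Pi^{[c]}$.

Let $\Pi'$ be the group of the fibre with the additional puncture. It is a free pro-$\ell$ group. Let $z$ be a loop around that puncture, and $\delta\in\{1,2\}$ its degree in the central series. Tangential base points along $s_1$ and $s_2$ lift the two monodromies of an element $\sigma$ to automorphisms of $\Pi'$ which fix $z$. Modulo $\Pi'^{[c+1]}$, these differ by conjugation by some $w$. So $w$ commutes with $z$ modulo $\Pi'^{[c+\delta]}$. Commuting elements of a free Lie algebra are proportional, so $w\in z^{\Z_\ell}\Pi'^{[c]}$. Therefore $\chi(\sigma)$ is central in $\Pi/\Pi^{[c+1]}$. The claim follows from Lemma~\ref{lie}(i) and the absence of torsion in the graded quotients of $\Pi$ \cite{Lab}.

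If $g=0$, the unit $s_1/s_2$ has roots of every order $\ell^r$. So it is constant, and equal to $1$.

If $g\geq1$, the section $s_1-s_2$ of the Jacobian is infinitely $\ell$-divisible, so it has N\'eron--Tate height zero. In characteristic zero, a multiple of it comes from the constant part of the Jacobian, by the Lang--N\'eron theorem. Since it vanishes at $\xi$, it is torsion, and hence zero.

In characteristic $p$ we have $c=5$, so Lemma~\ref{path} applies. It shows that $s_1$ and $s_2$ meet the same component of every fibre of the minimal regular model. The vanishing of the height then means that
$$0=(s_1-s_2)^2=-\omega\cdot s_1-\omega\cdot s_2-2\,s_1\cdot s_2 .$$
The class $\omega$ is nef and the two sections meet over $\xi$. So they coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
For a curve $X$ of genus at least $2$, mark the family $X\times X\ra X$ once by the diagonal and once by a constant section. Both monodromies of class $1$ are trivial, and the fibres agree where the sections meet. The two pointed families are not isomorphic.

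Now let $E\ra U$ be a non-isotrivial elliptic curve over a smooth curve over ${\mathbb F}_q$. Suppose that its fibre over a rational point $\xi$ is supersingular, with Frobenius $\mathrm{Fr}$ acting as a scalar on homology. Such a family exists for some power $q$ of $p$. The Frobenius twist $E^{(q^r)}$ has the same fibre over $\xi$ and a different $j$-invariant. The relative Frobenius is a universal homeomorphism, so the monodromy of $E^{(q^r)}$ is the conjugate of that of $E$ by $\mathrm{Fr}^r$.

Let $G\subset\out(\Pi/\Pi^{[5]})$ be the image of the automorphisms of $\Pi$ which preserve the conjugacy class of the inertia group of the puncture. This compact $\ell$-adic Lie group contains $\mathrm{Fr}$ and the monodromy. It is enough to show that a power of $\mathrm{Fr}$ is central in $G$.

The kernel of $G\ra\mathrm{GL}_2(\Z_\ell)$ has graded pieces of degrees $k=1,2,3$. They consist of derivations of degree $k$ of the free Lie algebra on $x,y$ which kill $[x,y]$, taken modulo inner derivations. This Lie algebra has ranks $1,2,3,6$ in degrees $2,3,4,5$. So the derivations in question have ranks $2\cdot1-2=0$, $2\cdot2-3=1$ and $2\cdot3-6=0$. The one of degree $2$ is $\ad[x,y]$, which is inner. Hence the kernel is finite.

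Conjugation by $\mathrm{Fr}$ is trivial modulo this kernel. Since $G$ is topologically finitely generated, it has only finitely many automorphisms with this property. So conjugation by some $\mathrm{Fr}^r$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{compact}]
Suppose that the family is not isotrivial. Restricting to a curve and passing to a cover, we get a non-isotrivial smooth family $X\ra U$ with non-hyperelliptic generic fibre, semistable reduction and trivial monodromy of class $2$. All dual graphs are trees, so $\varphi=-1$ is graphic. It also lifts to an automorphism of $\Pi/\Pi^{[3]}$. Apply Theorem~\ref{contract} with $X_1=X_2=X$. It gives a curve of pairs $(x,y)$ along which the divisor class of $x+y$ is constant. So the generic fibre is hyperelliptic, a contradiction.
\end{proof}

\end{document}
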